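\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cj}[2]{{}^{#1}{#2}}

\title{Singular fibers in hyperelliptic fibrations of every genus and their monodromy factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sakall{\i} and Van Horn-Morris split the resolutions of finitely many surface singularities, fibered by curves of genus 2, into Lefschetz fibrations and found the resulting words in Dehn twists. We find such a word for every isolated singularity $y^2=f(x,t)$ with $f$ monic in $x$, in every genus and with no assumption on the monodromy. The word is computed recursively from the Puiseux expansions of $f$ and depends only on the braid of $f$. For $y^2=x^n+t^k$ and $y^2=x(x^n+t^k)$ the recursion becomes a Euclidean algorithm on $(n,k)$. We deduce a word for every closed hyperelliptic fiber with a reduced component, and for every singular fiber of genus 2.
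\end{abstract}
\maketitle

\section{Introduction}

Kodaira's list of singular elliptic fibers was translated into words in Dehn twists by Harer, Kas and Kirby \cite{HKK}. Such a dictionary lets one recognize a configuration of curves in a 4-manifold from a subword of a monodromy factorization. In genus 2 the singular fibers were classified by Namikawa and Ueno \cite{NU}. To translate a fiber one must split it into nodal fibers, and then locate all the vanishing cycles on one reference surface.

The first problem has a long history. Horikawa \cite{Ho} split the fibers of genus 2. Arakawa and Ashikaga \cite{AA1,AA2} reduced hyperelliptic fibers to a few classes, not all of Lefschetz type, and Takamura \cite{Ta} developed a general method for splitting fibers with multiple components. Portilla Cuadrado \cite{Po} proved the existence of positive factorizations for a large class of pseudoperiodic maps of surfaces with boundary.

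The second problem is our subject. It was solved for particular fibers with periodic monodromy by Matsumoto \cite{Ma}, Ito \cite{It}, Ishizaka \cite{Is} and recently Kim \cite{Ki}. The closest work is that of Sakall{\i} and Van Horn-Morris. In \cite[Theorem 1.2]{SV1} they give words for the resolutions of $y^2=f$, where $f$ is $x^5+t^k$, $x^6+t^k$, $x(x^4+t^k)$ or $x(x^5+t^k)$ and $k$ lies in a finite range, leaving out $x^5+t^7$ and $x^6+t^3$. One more family of genus 2 is treated in \cite{SV2}.

In this paper we remove the restrictions on the genus, on $k$, and on the shape of $f$. Call $f(x,t)$ \emph{admissible} if it is a monic polynomial in $x$, with coefficients holomorphic near $t=0$, whose discriminant is not identically zero. Let $n$ be its degree and $X_f$ the minimal resolution of $y^2=f(x,t)$. The function $t$ fibers $X_f$ over a small disk. The general fiber $\Sigma_n$ is the double cover of a disk branched at $n$ points. It has genus $\lfloor (n-1)/2\rfloor$, and one or two boundary components according as $n$ is odd or even. The roots of $f$ are Puiseux series in $t$, and they trace a braid $\beta(f)\in B_n$.

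\begin{theorem}\label{thm:main}
For every admissible $f$, the fibration on $X_f$ splits into a Lefschetz fibration whose positive word $w(f)$ in $\MCG(\Sigma_n)$ is given by the following terminating recursion.
\begin{enumerate}
\item[(R0)] If $n=1$, the word is empty. If $f(x,0)$ has several distinct roots, $w(f)$ is the product of the words of the corresponding factors of $f$, on disjoint subsurfaces.
\end{enumerate}
Otherwise translate $x$ so that the roots have sum zero, and let $\alpha>0$ be their least order in $t$. Put $e=1$ for $n$ even and $e=2$ for $n$ odd.
\begin{enumerate}
\item[(R1)] If $\alpha<1$, then $w(f)=b_1\cdots b_\nu\, w(f^\eps)$.
\item[(R2)] If $\alpha\ge e$, then $w(f)=\tau_\partial\, w(h)$, where $h=t^{-en}f(t^ex,t)$.
\item[(R3)] If $n$ is odd and $1\le\alpha<2$, factor $g=t^{-n}f(tx,t)$ as $g_1\cdots g_r$ according to the distinct roots of $g(x,0)$. Then
\[
w(f)=\kappa\big(j_1w^+(g_1)\cdots j_rw^+(g_r)\big),\qquad w^+(g_p)=b_1\cdots b_\nu\, w\big((tg_p)^\eps\big).
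\]
\end{enumerate}
Up to Hurwitz moves, $w(f)$ depends only on $\beta(f)$.
\end{theorem}

Here $\tau_1,\dots,\tau_{n-1}$ are the twists about the standard chain in $\Sigma_n$, and $\tau_\partial$ is the product of the boundary twists. We write $\cj{a}{w}$ for the word $w$ with each letter $\tau$ replaced by $a\tau a^{-1}$. For $G=f$ or $G=tg_p$, the admissible polynomial $G^\eps$ defines the germ $\{G=0\}$ when $t$ is replaced by $t+\eps x$ as the base coordinate. The number $\nu$ and the Dehn twists $b_i$ depend on $G$. Proposition~\ref{prop:bands} writes them out, together with the braid of $G^\eps$, in terms of Puiseux series. The map $j_p$ shifts the branch points $N_{p-1}$ places to the right and then conjugates by $\tau_n\tau_{n-1}\cdots\tau_{N_p+1}$, where $N_p=\deg g_1+\dots+\deg g_p$. Finally, for odd $n$, capping one boundary component of $\Sigma_{n+1}$ gives $\Sigma_n$ with a collar, and $\kappa\colon\MCG(\Sigma_{n+1})\to\MCG(\Sigma_n)$ is the induced map.

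For the families of \cite{SV1}, in every degree, the recursion closes up. For $c\in\{0,1\}$ put $\phi_{n,c}=\tau_1^c\,\tau_1\tau_2\cdots\tau_{n+c-1}$. Let $\Delta_M$ be the Garside half twist on $M$ points, so that $\cj{\Delta_M}{\tau_i}=\tau_{M-i}$.

\begin{theorem}\label{thm:families}
For $c,d\in\{0,1\}$, $n\ge1$, $k\ge0$ and $M=n+c+d$, define a positive word $W_{c,d}(n,k)$ on $\Sigma_M$ by the first line that applies.
\begin{enumerate}
\item[i)] If $M=1$ or $k=d=0$, it is empty. If $k=0$ and $d=1$, it is $\tau_{M-1}\cdots\tau_1\tau_1\cdots\tau_{M-1}$.
\item[ii)] If $k<n$, it is $\cj{\Delta_M}{\big(b_1\cdots b_{n-k}\cdot\cj{q}{W_{d,c}(k,n)}\big)}$, where, with $l=k+d$ and $\rho=\phi_{k,d}$,
\[
b_i=\cj{\rho^i\,\tau_{l+i-1}\cdots\tau_{l+1}}{\tau_l},\qquad q=(\tau_{M-1}\cdots\tau_{l+1})^c .
\]
\item[iii)] If $M$ is even, it is $\tau_\partial\,W_{c,0}(n,k-n)$.
\item[iv)] If $d=0$ and $k\ge 2n$, it is $\tau_\partial\,W_{c,0}(n,k-2n)$.
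\item[v)] Otherwise it is $\kappa\big(\tau_M^{d}\;W_{c,1}(n,k-n)\;\tau_M^{d}\big)$.
\end{enumerate}
Then the fibration on the minimal resolution of $y^2=x^c(x^n+t^k)$ splits into the Lefschetz fibration given by the factorization $W_{c,0}(n,k)$ of $\phi_{n,c}^k$.
\end{theorem}

Next we pass to closed fibers, where we obtain the whole dictionary in genus 2.

\begin{theorem}\label{thm:closed}
Let $Z$ be a relatively minimal degeneration of closed hyperelliptic curves of genus at least 2. If the singular fiber has a component of multiplicity one, then $Z$ is the fiberwise compactification of some $X_f$, and it splits into the Lefschetz fibration given by the image of $w(f)$. If the genus is 2 and there is no such component, $Z$ splits into the Lefschetz fibration given by the word \eqref{eq:closed}. Thus every Namikawa--Ueno fiber has an explicit word.
\end{theorem}

The splittings in \cite{SV1} are \emph{embedded}, meaning that they come from deforming the equation. Rules (R1) and (R2) are of this kind, while (R3) deforms the resolution directly. This can be avoided in genus 2, but not in general.

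\begin{theorem}\label{thm:embedded}
If $\deg f\le 6$, then $X_f$ has an embedded splitting, with the word given in Section~\ref{sec:embedded}. In the two cases omitted from \cite{SV1} the words are
\begin{align*}
x^6+t^3:&\qquad (\tau_1\tau_2\tau_3\tau_4\tau_5)^3=\cj{\chi_1}{\tau_3}\cdot\cj{\chi_1^2\tau_2}{\tau_3}\cdot\cj{\chi_1^3\tau_1\tau_2}{\tau_3}\cdot\tau_{45},\\
x^5+t^7:&\qquad (\tau_1\tau_2\tau_3\tau_4)^7=\cj{\chi_2}{\tau_4}\cdot\cj{\chi_2^2}{\tau_4}\cdot\tau_5\cdot\tau_{5'}\cdot\cj{\chi_3}{\tau_2}\cdot\cj{\chi_3^2\tau_1}{\tau_2}\cdot\tau_{34}.
\end{align*}
Here $\chi_1=\tau_5\tau_4$, $\chi_2=\tau_1\tau_2\tau_3$, $\chi_3=\tau_4^2\tau_3$, and $\tau_{ij}=(\tau_i\tau_j)^6$ is a separating twist. In the second line $\tau_5\tau_{5'}$ is the boundary multitwist of $\Sigma_4\subset\Sigma_5$. For $f=x^{15}+t^{18}$ there is no embedded splitting.
\end{theorem}

\begin{remark}
We do not treat closed fibers of genus at least 3 without a reduced component. We also do not claim that all splittings of a fiber give the same word.
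\end{remark}

\noindent\textbf{Origins of the methods.}
Reading vanishing cycles from the branch curve follows \cite{Is,SV1}. The deformation behind (R2) is the translation of A'Campo and Gusein-Zade \cite{AC,GZ}, applied to hyperelliptic fibers in \cite{AA1}. The one behind (R3) is of the type used to remove multiple components in \cite{Ma,It,Ta}. Lemma~\ref{lem:path} takes the place of the rotation lemmas of \cite{SV1}. Its proof follows the description of braid centralizers in \cite{GW}, and the spaces of Puiseux series involved are studied in \cite{BDR}. Obstructions to hyperelliptic splittings of closed fibers appear in \cite{AA2}.

\section{Outline and proofs}

Section~\ref{sec:background} fixes conventions. Section~\ref{sec:res} constructs three deformations, and Section~\ref{sec:split} assembles them and computes the vanishing cycles. The last two sections contain the applications.

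\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rules are derived in Sections~\ref{sec:LF} and~\ref{sec:res}. Proposition~\ref{prop:inv} gives termination and invariance, and Proposition~\ref{prop:bands} gives the $b_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}] This is Section~\ref{sec:families}. \end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}] This is Section~\ref{sec:closed}. \end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedded}] This is Sections~\ref{sec:embedded} and~\ref{sec:obstruction}. \end{proof}

\section{Background}\label{sec:background}

\subsection{Lefschetz fibrations}\label{sec:LF}
We truncate the fibers of $X_f$ along a circle $|x|=\mathrm{const}$ enclosing the roots. This gives the \emph{horizontal boundary}. A \emph{deformation} of a fibration is a holomorphic family of smooth surfaces $X_s$ with maps to a disk, which is a product near the horizontal boundary. As in \cite{AA1,SV1}, we split fibers in stages. A \emph{splitting} is a finite sequence of small deformations, each applied near a singular fiber left by the previous ones, after which all critical points are nodes. We allow several nodes in one fiber. A splitting changes neither the diffeomorphism type of the total space nor the monodromy around the boundary of the disk. It is \emph{embedded} if each stage is a simultaneous resolution of a deformation of the equation.

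Words are read from left to right. A Hurwitz move replaces two adjacent letters $\tau\cdot\tau'$ by $\cj{\tau}{\tau'}\cdot\tau$, or the reverse. Conjugating a word by its own product is a composition of Hurwitz moves.

Suppose $f=f_1\cdots f_r$ according to the distinct roots of $f(x,0)$. The part of $X_f$ near the $p$th root is $X_{f_p}$, and there are no critical points outside these parts. A deformation of $X_{f_p}$ glues along its horizontal boundary to the constant deformation of the rest. This proves (R0). In the same way, a deformation of $X_f$ extends to any fibration that contains $X_f$, over a small disk.

\subsection{Braided surfaces and branched covers}
Place $n$ points on the real line, and let $\sigma_i$ be the counterclockwise half twist of the points $i$ and $i+1$. Thus the left point passes below the right one. It lifts to $\tau_i$, and we often use the same symbol for a braid and its lift. The cover of a disk containing the first $m$ points is $\Sigma_m\subset\Sigma_n$. We put
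\[
J_n=\sigma_n\cdots\sigma_1\sigma_1\cdots\sigma_n=\Delta_{n+1}^2\Delta_n^{-2}.
\]
A simple tangency between a branch curve and a fiber gives a node in the double cover. Its vanishing cycle is the preimage of the \emph{vanishing arc}, along which the two roots collide.

A \emph{marking} of $f$ is a homotopy class of paths from the standard configuration to the roots of $f$ at a small $t>0$. It makes $\beta(f)$ an element of $B_n$, and it identifies the reference fiber with $\Sigma_n$ up to the involution $\iota\colon y\mapsto -y$. The exponent sum of $\beta(f)$ is the order $\delta(f)$ of the discriminant. If $x_i(t)$ are the roots, put $\alpha(f)=\min_{i\ne j}\ord(x_i-x_j)$. When the roots have sum zero, this is their least order.

An \emph{equisingular path} is a continuous path of admissible polynomials, defined on a fixed disk in which their discriminants vanish only at $t=0$. By Hurwitz's theorem every $\ord(x_i-x_j)$ is constant along such a path.

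We use the following theorem \cite{BDM}, \cite[Section 3]{GW}. If a finite set $K\subset\mathbb C$ is invariant under the group $\mu_b$ of $b$th roots of unity and $\gcd(a,b)=1$, then every braid on $K$ commuting with the rotation through $2\pi a/b$ is represented by a motion through $\mu_b$-invariant sets.

\begin{lemma}\label{lem:path}
Two marked admissible polynomials $f,f'$ with the same braid are joined by an equisingular path that carries one marking to the other.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. After a gradual translation the roots have sum zero. Write $\alpha=\alpha(f)=a/b$ in lowest terms, and let $K$ be the set of coefficients of $t^\alpha$ in the roots. It is $\mu_b$-invariant and has at least two elements. The roots with coefficient $c$ lie in a small disk $D_c$. In $\beta(f)$ these disks revolve through $2\pi\alpha$, and the first return to $D_c$ is the braid of an admissible polynomial $f_c$ of smaller degree. Its roots are the $x_i-ct^\alpha$ with $x_i\in D_c$, and its base variable is $t^{1/b}$ if $c\ne0$ and $t$ if $c=0$.

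For sufficiently divisible $N$, the braid $\beta(f)^N$ is a multitwist. It consists of $N\alpha$ twists about the boundary, a positive number of twists about each $\partial D_c$ enclosing at least two roots, and twists inside these disks. The markings give a mapping class $\psi$ that conjugates the braid of $f$ to that of $f'$. Hence $\alpha(f')=\alpha$, and $\psi$ takes the disks of $f$ to those of $f'$.

Collapsing the disks, we get a braid from $K$ to $K'$ that commutes with the rotation. Invariant sets of the same size are joined by an invariant motion, so the theorem above shows that this braid is itself an invariant motion. Moving the coefficients of $t^\alpha$ along it is an equisingular path. We may therefore assume that $K=K'$ and that $\psi$ is supported in the disks.

Now $\psi$ is determined by its restriction to one disk $D_c$ in each orbit, and there it conjugates $\beta(f_c)$ to $\beta(f'_c)$. By induction this restriction is realized by an equisingular path from $f_c$ to $f_c'$. Translate along the path so that the mean of the roots varies linearly. Then all roots keep order greater than $\alpha$ in $t$, so these paths combine to give the required one.
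\end{proof}

\subsection{Algebraic preliminaries}
A reduced plane curve germ is \emph{simple} if it is a double point, or a triple point with no infinitely near triple point. This includes all triple points with two distinct tangents. The double cover branched along a simple germ has a rational double point \cite{BHPV}. By Brieskorn \cite{Br}, a one-parameter flat family of surfaces with only rational double points has a simultaneous resolution after a finite base change.

\begin{lemma}\label{lem:minimal}
Consider a deformation whose fibers have boundary, or are closed of genus at least 2. A $(-1)$-curve in a fiber of $X_0$ persists in $X_s$ and can be contracted in the family. If $X_0$ has no such curve, neither has $X_s$ for small $s$. So a deformation of any smooth model induces a deformation through minimal models.
\end{lemma}

\begin{proof}
The first statement is due to Kodaira \cite{Ko} and Fujiki--Nakano \cite{FN}. For the second, the intersection form on $H_2(X_0)$ is negative definite, or semidefinite with kernel spanned by the fiber. In both cases only finitely many classes satisfy $E^2=K\cdot E=-1$. A K\"ahler form on $X_0$ tames the nearby complex structures, so $(-1)$-curves in $X_s$ have bounded area. If they existed for a sequence $s\to0$, a subsequence would converge to an effective cycle $E$ in a fiber of $X_0$ with $K\cdot E=-1$. Some component of $E$ would then be a $(-1)$-curve.
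\end{proof}

\section{Resolutions and their deformations}\label{sec:res}

\subsection{Tilting the projection}\label{sec:tilt}
Let $g$ be admissible with $g(x,0)=x^n$, and let $G=g$ or $G=tg$. Put $m=\mult G$ and $\nu=n-\mult g$, with multiplicities taken at the origin. Call a branch of $g$ \emph{steep} if it is tangent to $t=0$. A steep branch has a parametrization
\[
x=\omega^l,\qquad t=-x\xi,\qquad \xi=\lambda\omega^a+\cdots\qquad(a\ge1,\ \lambda\ne0),
\]
and $\nu$ is the sum of the numbers $a$. The roots on this branch have order $l/(l+a)$, and some of them differ at that order. So $\nu>0$ if and only if $\alpha(g)<1$.

Replace $t$ by $T=t+\eps x$, with $\eps\neq0$ small. On a steep branch put $\omega=\eps^{1/a}\tilde\omega$. As $\eps\to0$,
\begin{equation}\label{eq:scale}
T=x(\eps-\xi)=\eps^{1+l/a}\,\tilde\omega^l\big(1-\lambda\tilde\omega^a+o(1)\big).
\end{equation}
So, apart from the origin, $T$ has $a$ simple zeros and $a$ nondegenerate critical points on this branch. The critical values are nonzero and of size $o(\eps)$. By Rouch\'e's theorem there are no other zeros or critical points nearby, on any branch.

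Thus $\{G=0\}$ has $\nu$ simple tangencies with the fibers of $T$. It meets $T=0$ in $\nu$ simple \emph{outer roots} and in the origin. At the origin it is defined by an admissible polynomial $G^\eps(x,T)$ of degree $m$, whose roots we call \emph{inner}. Let $b_1,\dots,b_\nu$ be the half twists of the tangencies. Then
\begin{equation}\label{eq:tilt}
\beta(g)=b_1\cdots b_\nu\,\beta(g^\eps),\qquad\text{respectively}\qquad \beta(g)J_n=b_1\cdots b_\nu\,\beta\big((tg)^\eps\big).
\end{equation}
In the second formula the braid is taken over a circle $|T|=\mathrm{const}\cdot|\eps|$. The line $t=0$ contributes the root $T/\eps$, which goes once around the roots of $g$.

For $G=g$, the function $T$ on the fixed surface $X_g$ is an embedded deformation. This gives (R1). The case $G=tg$ is used in Section~\ref{sec:odd}.

\subsection{Removing a boundary twist}
Suppose $f=t^{en}h(x/t^e,t)$ with $h$ admissible, and put
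\[
f_s=(t-s)^{en}\,h\big(x/(t-s)^e,\,t\big).
\]
Compactify the fibers of $X_h$ by adding the one or two sections at infinity. Blow up the points where these sections meet the fiber $t=s$, and remove the proper transforms of the sections. The result resolves $y^2=f_s$, by the substitution $x=(t-s)^eu$, $y=(t-s)^{en/2}Y$ in $Y^2=h(u,t)$. These resolutions form a smooth family. For $s\ne0$ the fiber over $0$ is that of $X_h$. The fiber over $s$ has one node for each boundary component, with vanishing cycle parallel to that component. This gives (R2).

\subsection{Odd multiplicity}\label{sec:odd}
Suppose $n\geq3$ is odd and $f=t^ng(x/t,t)$ with $g$ admissible. The substitution $x=ut$, $y=t^{(n-1)/2}Y$ gives $Y^2=t\,g(u,t)$, whose branch curve contains a fiber. Choose $U$ larger than the absolute values of the roots of $g$, and let $A_1$ be the minimal resolution of this surface over $|u|<2U$. For $|u|>U$ put
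\[
v=1/u,\qquad \zeta_1=Y/\sqrt{g/u}.
\]
The square root is single valued because $n-1$ is even. We have $x=\zeta_1^2$ and $t=v\zeta_1^2$. Let $A_2$ be the region $|v|<1/U$ of a plane with coordinates $(v,\zeta)$, truncated along $|\zeta|=\mathrm{const}$. Gluing $A_2$ to $A_1$ by $\zeta=\zeta_1$ gives a resolution of $y^2=f$.

Now glue by $\zeta_1=\zeta+s/v$ instead, and put $\eps=-s^2$. The functions
\[
T=t+\eps u\ \text{ on }A_1,\qquad T=v\zeta^2+2s\zeta\ \text{ on }A_2
\]
agree on the overlap. Near the horizontal boundary $(\zeta,T)$ are coordinates. So over a small disk in the $T$-plane we have a deformation.

Let $s\ne0$. Then $T$ has no critical point on $A_2$, and $(v\zeta+s)^2=s^2+vT$. Hence a smooth fiber is the double cover of the $u$-sphere branched at the $n+1$ roots of
\[
(T-\eps u)\,g(u,T-\eps u),
\]
with a disk removed around the pole of $\zeta$. This pole is one of the two points over $u=\infty$. So the fiber is $\Sigma_{n+1}$ with one boundary component capped. We may compute the vanishing cycles in $\Sigma_{n+1}$ and then apply $\kappa$.

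Use the position $z=T/\eps$ of the extra root as a coordinate on the base. Let $u_1,\dots,u_r$ be the distinct roots of $g(u,0)$. For bounded $z$ and small $\eps$, the other $n$ roots stay near the $u_p$. By Section~\ref{sec:tilt}, all singular values lie near the points $z=u_p$. Near $z=u_p$, the extra root and the roots of $g_p$ form the tilted curve $tg_p=0$, and the other factors have no singular value.

Choose a marking in which the factors occupy consecutive blocks and the extra root is last. Join the base point to each $u_p$ by a path that passes above the blocks in between. These paths leave the base point in the counterclockwise order $1,\dots,r$. Along the $p$th one, the extra root follows the path to the $p$th block, which induces the embedding $j_p$. Together with \eqref{eq:tilt} this gives (R3).

\section{Splittings}\label{sec:split}

\subsection{The word depends only on the braid}

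\begin{proposition}\label{prop:inv}
The deformations of Section~\ref{sec:res}, applied according to (R0)--(R3), give a splitting of $X_f$. The Hurwitz class of $w(f)$ depends only on $\beta(f)$. That of $w^+(g)$ depends only on $\beta(g)$, and it is invariant under the centralizer of $\beta(g)J_n$ in $B_{n+1}$.
\end{proposition}

\begin{proof}
\emph{Termination.} Rule (R0) lowers the degree and does not raise $\delta$. Rule (R1) lowers $\delta$ by $\nu>0$, and (R2) lowers it by $en(n-1)$. In (R3) the assumption $\alpha<2$ gives $\mult g_p\le n-1$. By \eqref{eq:tilt},
\[
\delta\big((tg_p)^\eps\big)=\delta(g_p)+\deg g_p+\mult g_p\le\delta(g)+2n-1<\delta(g)+n(n-1)=\delta(f).
\]
So the process stops, and we may argue by induction along it.

\emph{Minimality.} No vanishing cycle bounds a disk. Indeed, each inclusion of some $\Sigma_m$, $m\ge2$, into a larger $\Sigma_n$ is injective on $\pi_1$. In (R3) every vanishing cycle lies in a subsurface $\Sigma_m\subset\Sigma_{n+1}$ with $m\le n$. Its complement is connected and contains both boundary components, so the inclusion remains injective after one of them is capped. Thus the final Lefschetz fibration has no $(-1)$-curve in a fiber. By Lemma~\ref{lem:minimal}, the resolutions used in Section~\ref{sec:res} were the minimal ones.

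\emph{Invariance.} Along an equisingular path the same rule applies throughout, and the parameter $s$ or $\eps$ can be chosen uniformly small. The nodes created remain nodes, and the new polynomials again form equisingular paths. The same is true when the parameter varies in a small punctured disk. By induction, the Hurwitz classes of $w(f)$ and $w^+(g)$ are independent of the parameters and constant along equisingular paths. The involution $\iota$ preserves the first two deformations and replaces $s$ by $-s$ in the third. So these classes are $\iota$-invariant, and it does not matter which boundary component $\kappa$ caps. By Lemma~\ref{lem:path} they depend only on $\beta(f)$ and $\beta(g)$.

For the last assertion, if $\nu=0$ then $w^+(g)=w((tg)^\eps)$ and we are done. If $\nu>0$, a power of $\beta(g)J_n\Delta_{n+1}^{-2}=\beta(g)\Delta_n^{-2}$ is a multitwist. Its exponent on the circle around the first $n$ points is a nonzero multiple of $\alpha(g)-1\neq0$, and its other curves lie inside that circle. So the centralizer preserves this circle, and it is generated by $\beta(g)J_n$ and the centralizer of $\beta(g)$ in $B_n$. Both preserve the class of $w^+(g)$.
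\end{proof}

This proposition spares us from following the reference fiber through the deformations. We may compute the right side of \eqref{eq:tilt} in any convenient marking, and then conjugate by \emph{any} braid that carries its product to the left side. Such a braid can always be found by Garside's algorithm \cite{Ga}. In Section~\ref{sec:families} it is $\Delta_M$.

\subsection{The vanishing cycles of a tilt}
Keep the notation of Section~\ref{sec:tilt}, and take $\eps>0$. Write the steep branches as sheets $t=-x\xi_j(x)$, where the $\xi_j$ are Puiseux series of positive order. If $G=tg$, include the sheet $\xi_0=0$.

Let $x$ go once around a small circle, starting on the positive axis. The points $\xi_j(x)$ trace a braid $\beta_2$. They cross the positive real axis $\nu$ times in all, always counterclockwise. For the roots $x_i(t)$ on the branches of $g$ that are not steep, the points $x_i(t)/t$ trace a braid $\beta_1$. We read braids by ordering points by their real parts, and we place $\beta_1$ and $\beta_2$ side by side in $B_m$, with $\beta_2$ on the right.

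After a small equisingular change of the coefficients we may assume:
\begin{enumerate}
\item[(G)] If the leading term of $\xi_j$ is positive on the ray $\arg x=\theta$, then $\theta\ne0$, and no difference $\xi_k-\xi_j$ has positive leading term on that ray.
\end{enumerate}
Indeed, the condition on $\xi_k$ is automatic if $\xi_k$ has higher order than $\xi_j$, or if their leading terms differ by a root of unity other than $1$. In all other cases the leading coefficient of $\xi_k-\xi_j$ can be turned while that of $\xi_j$ stays fixed.

Define $\gamma_i\in B_m$ by following $\beta_2$ up to the $i$th crossing, and then sliding the crossing point along the real axis until it is the rightmost point. Let
\[
\eta_i=\cj{\sigma_{m+i-1}\cdots\sigma_{m+1}}{\sigma_m}
\]
be the half twist on the arc from $m$ to $m+i$ that passes above the points in between.

\begin{proposition}\label{prop:bands}
In a suitable marking, the factorization \eqref{eq:tilt} is given by
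\[
b_i=\cj{\gamma_i}{\eta_i}\quad(1\le i\le\nu),\qquad \beta(G^\eps)=\Delta_m^2\,\beta_1\beta_2\in B_m .
\]
\end{proposition}

In particular, the recursion may be continued with $G^\eps$ replaced by the polynomial whose roots are the $x_i(t)$ above and the series $t\,(C+\xi_j(t))$, for a large constant $C$.

\begin{proof}
\emph{The inner braid.} Let $T$ go around a circle much smaller than all the nonzero critical values. The outer roots barely move. Use the coordinate $\eps x/T$, which makes one full turn. The roots on the branches that are not steep stay near $0$ and trace $\beta_1$. The other inner roots are the points $\eps/(\eps-\xi_j)$, near $1$. Their differences have the same leading terms as those of the $\xi_j(T/\eps)/\eps$, so they trace $\beta_2$. This gives $\beta(G^\eps)$.

\emph{The vanishing arcs.} By \eqref{eq:scale}, the critical points, the outer roots and the crossings are all indexed by the rays $\lambda\tilde\omega^a>0$, that is, by the pairs $(j,\theta)$ in (G). Fix one pair, with critical value $T^*$. The two lifts of $[0,T^*]$ ending at the critical point form an arc on sheet $j$ from the origin to the outer root. As $\eps\to0$ this arc converges in $C^1$ to the segment $0\le\lambda\tilde\omega^a\le1$. Let $A$ be its projection to the $x$-plane. Along $A$ we have $\arg x=\theta+o(1)$, and therefore $\arg(\eps-\xi_j)=o(1)$.

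For $T\in(0,T^*)$, let $A_T$ be the part of $A$ between the two roots over $T$. No other root over $T$ lies on $A_T$. If a root on sheet $k$ did, then at that point
\[
\frac{\eps-\xi_k}{\eps-\xi_j}\in(0,1),
\]
so $\arg(\xi_k-\xi_j)=o(1)$, contrary to (G). On a branch of $g$ that is not steep, $|T/x|$ is bounded below independently of $\eps$, whereas on $A_T$ it is $O(\eps)$. Hence $A_T$ is the vanishing arc.

Now let $T$ lie on the small circle. The arc $A_T$ is almost radial. By (G), the other inner roots, seen from its inner end, lie in directions bounded away from that of $A_T$. Also by (G), another outer root has a different limiting argument unless its sheet $\xi_k$ has the same leading term as $\xi_j$. In that case (G), applied to both sheets, shows that $\xi_k-\xi_j$ has nonreal leading term on the ray. To first order, that outer root is displaced from ours in the direction $-e^{i\theta}(\xi_k-\xi_j)$, which is not radial. So $A_T$ is isotopic to the straight segment between its ends. This description persists when $\arg T$ changes by $o(1)$, so it holds at the moment of the crossing.

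\emph{The order.} If two sheets have the same leading term, their critical values differ to first order by $-x(\xi_k-\xi_j)$. So the sheet with the larger imaginary part has the critical value of smaller argument. It also has the outer root of smaller argument, and it crosses first. For all other pairs these three orders are the order of the angles $\theta$. Thus the critical values lie on distinct rays, and the three orders agree. The large loop in the $T$-plane is homotopic to the small circle with one radial excursion around each critical value. Transporting the vanishing arcs back along the small circle gives $b_1,\dots,b_\nu$ in \eqref{eq:tilt}.

\emph{The marking.} Take a round disk that contains exactly the inner roots and turns with $T$. After transport, the $i$th arc leaves this disk at its rightmost point. Inside the disk, it is the horizontal arc from the last point, pulled back by $\gamma_i$. Outside, it runs counterclockwise along the disk and then radially to the $i$th outer root. These outer parts are disjoint except for their common starting point, which they leave in counterclockwise order. An isotopy outside the disk therefore carries them to the arcs of $\eta_1,\dots,\eta_\nu$. This defines the marking.
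\end{proof}

\section{The families $x^n+t^k$ and $x(x^n+t^k)$}\label{sec:families}

Let $g=x^c(x^n+t^k)$. Its roots are the vertices of a regular $n$-gon, together with the center if $c=1$. Number the center first and the vertices clockwise, so that the outward ray from the last vertex becomes the horizontal ray. Then the rotation through $2\pi/n$ is $\phi_{n,c}$, and $\beta(g)=\phi_{n,c}^k$. We show that, for $k>0$, the word $W_{c,d}(n,k)$ is $w(g)$ if $d=0$ and $w^+(g)$ if $d=1$. The total braid is $\phi_{n,c}^kJ_{M-1}^d$.

\smallskip
\noindent\textbf{Case $k\ge n$.} Here $\nu=0$ and the total braid is $\Delta_M^2\phi_{n,c}^{k-n}$. It is the braid of $(x-Ct)^dg$ for large $C$. This polynomial has $\alpha=k/n$ if $d=0$ and $\alpha=1$ if $d=1$. So iii) and iv) are (R2).

In the remaining case (R3) applies. A factor of degree one has $w^+=\tau_1\tau_1$. For $k>n$ put $W=W_{c,1}(n,k-n)$. Then (R3) gives $\kappa(W)$ if $d=0$, and $\kappa(\cj{\tau_M}{W}\cdot\tau_M\tau_M)$ if $d=1$. Hurwitz moves turn the latter into $\kappa(\tau_MW\tau_M)$. For $k=n$ all factors have degree one, and the same moves give $\kappa(\tau_M\cdots\tau_1\tau_1\cdots\tau_M)$. In view of i), this is v).

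\smallskip
\noindent\textbf{Case $0<k<n$.} Apply Proposition~\ref{prop:bands} to $G=t^dg$, with $\nu=n-k$. The $\xi_j$ form a regular $k$-gon, with its center if $d=1$. It turns through $2\pi/k$ between successive crossings. So we can mark it so that $\gamma_i=\rho^i$ and $\beta_2=\rho^\nu$. If $c=1$, change the marking by moving the root $x=0$ from the first place to the last, above all other points.

The $b_i$ are now those of ii). The inner disk contains the first $l$ points and the last $c$ points, joined above the others. If $\Theta$ is its full twist, the inner braid is $\Theta\rho^\nu=\cj{q}{(\rho^nJ_l^c)}$. By Proposition~\ref{prop:inv} and the previous case, its word is $\cj{q}{W_{d,c}(k,n)}$. Writing $\eta_i$ now for the half twist from $l$ to $l+i$, the total braid is
\[
P=(\rho\eta_1)(\rho\eta_2)\cdots(\rho\eta_\nu)\,\Theta .
\]
It remains to show that $\cj{\Delta_M}{P}=\phi_{n,c}^kJ_{M-1}^d$.

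Call the $n$ points other than the first $d$ and the last $c$ the \emph{middle} points, and let $s_1,\dots,s_{n-1}$ be their standard half twists. Let $Y_i$ move the middle points $i+1,\dots,i+k$ to the left, above the first $i$ middle points. If $d=1$, let $L_i$ take the first point once counterclockwise around the first $i$ middle points, and let $L$ take it around all other points. If $d=0$, put $L_i=L=1$. Then $\rho=L_1s_1\cdots s_{k-1}$. Following arcs through $Y_i$ gives
\[
\cj{Y_i}{L_1}=L_i^{-1}L_{i+1},\qquad \cj{Y_i}{s_j}=s_{i+j}\ \ (j<k),\qquad \cj{Y_i}{\eta_{i+1}}=s_{i+k}.
\]
Since $s_{i+1}\cdots s_{i+k}Y_i=Y_{i+1}$, induction gives $(\rho\eta_1)\cdots(\rho\eta_i)=L_iY_i$.

Next, $\cj{Y_\nu}{\Theta}$ is the full twist on the first $d$ and the last $k+c$ points, joined above the others. It equals $L_\nu^{-1}L\,\Theta'$, where $\Theta'$ is the full twist on the last $k+c$ points. So $P=L\,\Theta'Y_\nu$. Conjugation by $\Delta_M$ turns $L$ into $J_{M-1}^d$. It turns $\Theta'Y_\nu$ into a full twist on the first $k+c$ points, followed by the passage of $k$ vertices below the other $\nu$. This braid is $\phi_{n,c}^k$, as required.

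\section{Closed fibers and genus 2}

\subsection{Creating a simple root}
Call $g(u,t)$ \emph{exceptional} if it has multiplicity 2 at the origin and lies in the ideal $I=(t,u^2)^2$.

\begin{lemma}\label{lem:root}
Let $g$ be admissible with $g(u,0)=u^d$. In each case below there is a deformation $g_s$ such that $g_s(u,0)$ has a simple root for $s\neq 0$, and $Y^2=tg_s$ has a simultaneous resolution after a base change. The singular fibers with $t\ne0$ come from simple tangencies, and their half twists form a word $Q$ with $\beta(g)=Q\,\beta(g_s)$.
\begin{enumerate}
\item[(a)] $d=2$. Then $Q=\sigma_1^{\delta(g)}$.
\item[(b)] $d\in\{3,5\}$, $\nu>0$, and $g$ is not exceptional. Then $Q=b_1\cdots b_\nu$, as in Proposition~\ref{prop:bands}.
\item[(c)] $d\in\{5,6\}$ and $g$ is exceptional. Then in a suitable marking $\beta(g)$ is
\[
[\sigma_1\sigma_2\sigma_1^2\sigma_2\sigma_3]\,\sigma_4\cdots\sigma_{d-1}\qquad\text{or}\qquad \sigma_1^j\,\big([\sigma_1\sigma_2\sigma_3]\,\sigma_4\cdots\sigma_{d-1}\big)^2,
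\]
with $j\geq0$, and $j=0$ if $d=5$. The product of the brackets is $\beta(g_s)$. The word $Q$ consists of the other letters, each conjugated by the product of the brackets to its left.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $g_s=g+s$. The germ $tg$ is simple, so Brieskorn's theorem applies.

(b) Take $g_s=g(u,t-su)$, and let $m=\mult g$. If $m\le2$, then $tg$ is simple, because $g$ is not exceptional. Otherwise $d=5$ and $m\in\{3,4\}$. Change coordinates so that $g$ stays fixed and the line turns, and blow up the origin by $t=uv$. The resulting family of double covers is constant away from $u=v=0$. At that point, for $s=0$, the branch curve is $vg'$ if $m=3$ and $uvg'$ if $m=4$, where the proper transform $g'$ meets $v=0$ with multiplicity $5-m$. This is a double point or a triple point with two distinct tangents, so Brieskorn's theorem applies again.

(c) Up to a unit, $g=t^2+a(u)t+b(u)$ with $\ord a\ge2$ and $\ord b=d$. Let $g_s$ be a generic perturbation of $g$ by polynomials in $I$. Over $t=0$ it has $d-4$ simple roots and a point equisingular to $t^2-u^4$. Elsewhere it has only simple tangencies.

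For all $s$ the curve $tg_s$ has two infinitely near triple points, at fixed positions. Blow them up. For $s=0$, the singularities of the new branch curve lie in the chart $t=u^2v$, where it is $v(v^2+av/u^2+b/u^4)$. The only singular point is $u=v=0$. It is simple, since the second factor meets $v=0$ with multiplicity $d-4\le2$. This gives the simultaneous resolution.

The nongeneric perturbations form a proper analytic subset. So up to Hurwitz moves the factorization is independent of the perturbation and constant along equisingular paths, and it may be computed in stages. If $\ord a=2$, then $g$ is equisingular to $(t-u^2)(t-u^{d-2})$. Otherwise, completing the square shows that it is equisingular to $t^2-u^d$, or to $(t-u^3)^2-u^{6+j}$ with $j\ge1$.

The curve $t=u^{l-1}(u-s)$ has one nonzero critical value. There a vertex of the small $(l-1)$-gon meets the root near $s$ along a straight segment. So this deformation of $t=u^l$ splits off the last letter of the rotation braid. Applying it $d-4$ times to the factor $t-u^{d-2}$, with the two roots of $t-u^2$ near the center, gives the first formula. Applying it $d-4$ times to $t=u^d$ and pulling back by $t\mapsto t^2$ gives the second formula with $j=0$.

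For $j\ge1$, first deform to $(t-u^3)^2-u^6(u-s)^j$. The roots stay in three close pairs near the cube roots of $t$. The only collisions with $t\neq0$ occur in one pair, near $u=s$, and they contribute the $j$th power of its half twist. At $t=0$ the curve is equisingular to $t^2-u^6$, with the pairs becoming alternate sides of the hexagon. This splits off $\sigma_1^j$ and reduces to $j=0$.
\end{proof}

\subsection{Closed fibers}\label{sec:closed}
Suppose that the singular fiber of $Z$ has a component $\Gamma$ of multiplicity one. Its image in a resolution of the ruled surface $Z/\iota$ also has multiplicity one, and it is not in the branch locus. Contract all other components to obtain $\mathbb P^1\times D$, and choose $x=\infty$ away from the branch curve. Then $Z$ is bimeromorphic to the compactification $\overline X_f$, for an admissible $f$ of even degree. The map $\overline X_f\to Z$ does not contract $\Gamma$ or $\iota\Gamma$. The other components are exceptional curves of a minimal resolution, so none is a $(-1)$-curve. Hence $\overline X_f=Z$, and the splitting of $X_f$ extends to $Z$.

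Now let the genus be 2, and suppose there is no reduced component. Equivalently, there is no local section. Then every sextic model has the form $Y^2=t\,g(u,t)$ with $t\nmid g$. Choose one in which the discriminant of the binary sextic $g$ has least order. If $g$ has multiplicity $m$ at $u=t=0$, replacing $g$ by $t^{-m}g(tu,t)$ changes this order by $30-10m$, and it removes the factor $t$ from the model if $m$ is odd. So $m$ is even and at most 3. Thus every point of $g=0$ over $t=0$ has multiplicity 2.

Every branch is steep. Indeed, a smooth branch that is not steep gives a section. The only other possibility is $u^2+t^k$ with $k\geq3$ odd, up to a unit and a change of coordinates, and then $u=0$ gives a section. So each point absorbs at least three of the six roots. Either there are two points with $d=3$, or there is one exceptional point with $d=6$.

Apply Lemma~\ref{lem:root}(b) or (c) at one point. By Lemma~\ref{lem:minimal} this deforms $Z$. Number the roots of $g_s$ so that a simple root is last and the remaining factors $g_1,\dots,g_r$ occupy consecutive blocks. Moving that simple root to $u=\infty$ identifies the new central fiber with the compactification of the resolution in Section~\ref{sec:odd}, for $n=5$. This model is minimal, since its additional compact component $v=0$ is a $(-2)$-curve. Rule (R3) applies, because the multiplicities of $g_s$ are at most 2, and the simple root plays the part of the extra root. So $Z$ splits with the word
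\begin{equation}\label{eq:closed}
Q\cdot j_1w^+(g_1)\cdots j_rw^+(g_r),
\end{equation}
read on $\Sigma_6$ with both boundary components capped.

\subsection{Embedded splittings in degree at most 6}\label{sec:embedded}
We have to replace (R3) for $n=3,5$. Write $f=t^ng(x/t,t)$. If $g(u,0)$ has no simple root, then either it has a double root, or it has a single root and $\nu>0$. In both cases Lemma~\ref{lem:root} applies to a factor of $g$. By Lemma~\ref{lem:minimal}, $t^ng_s(x/t,t)$ is an embedded deformation. It splits off the word $Q$ and produces a simple root.

So assume there is a simple root. After a translation of $x$ we have $g=u\,h(u,t)$ with $h(0,0)\ne0$. Let $h_s(u,T)$ be the monic polynomial whose roots are the roots of $h(u,T+s/u)$ near those of $h$, and put
\[
f_s=(x+s)\,T^{n-1}h_s(x/T,T).
\]
After blowing up $x=T=0$, the double cover is $Y^2=(uT+s)h_s$. It is smooth near $u=\infty$, and near $u=0$ the family smooths an $A_1$ point. Near the roots of $h$ it is the fixed surface $Y^2=ut\,h(u,t)$ with the function $T=t-s/u$, which is a tilt in the coordinate $1/u$. So there is a simultaneous resolution after a base change.

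For $s\ne0$, the fiber $T=0$ has two nodes, whose vanishing cycles are the boundary curves of $\Sigma_{n-1}$. The other singular fibers occur when the root $u=-s/T$ reaches one of the factors $h_1,\dots,h_r$ of $h$, exactly as in Section~\ref{sec:odd}. In a marking in which $\beta(f)=\Delta_n^2\beta(h)$, we obtain the rule
\begin{enumerate}
\item[(R3$'$)] $w(f)=\tau_{\partial\Sigma_{n-1}}\cdot j_1w^+(h_1)\cdots j_rw^+(h_r)$,
\end{enumerate}
where the $j_p$ are defined with $n-1$ in place of $n$, and the words $w^+$ are computed with the modified rules.

These steps lower $\delta$ and do not raise the degree, so the process stops. The choices made can be carried along equisingular paths. So by Lemma~\ref{lem:path}, a word obtained in one marking is also realized in every marking with the same braid. This proves the first statement of Theorem~\ref{thm:embedded}.

\smallskip
\noindent\textbf{Case $y^2=x^6+t^3$.} The word $W_{0,0}(6,3)$ uses only ii) and iv), that is, (R1) and (R2). So its splitting is embedded. It is the first word in Theorem~\ref{thm:embedded}.

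\smallskip
\noindent\textbf{Case $y^2=x^5+t^7$.} Here $g=u^5+t^2$ is exceptional. Lemma~\ref{lem:root}(c) gives $Q=\cj{\chi_2}{\tau_4}\cdot\cj{\chi_2^2}{\tau_4}$ and leaves the braid $\Delta_5^2\chi_2^2$. Then (R3$'$) gives $\tau_5\tau_{5'}\,W_{0,1}(4,2)$. By ii) and iv), $W_{0,1}(4,2)=\cj{\chi_3}{\tau_2}\cdot\cj{\chi_3^2\tau_1}{\tau_2}\cdot\tau_{34}$. This is the second word.

\subsection{A fibration with no embedded splitting}\label{sec:obstruction}
Let $f=x^{15}+t^{18}$. After one blow-up the branch curve is $t(u^{15}+t^3)$. It becomes smooth after five more blow-ups, at quadruple points on $E=\{t=0\}$. Then $E^2=-6$, and the only other exceptional curve meeting $E$ is the last one, which carries four branch points. In the double cover, $E$ gives a $(-3)$-sphere $R$, the last curve gives a torus, and each of the other four gives two $(-2)$-spheres. This resolution is minimal, and it has the following property.
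\begin{enumerate}
\item[($*$)] There is a compact curve $R$, fixed pointwise by $\iota$, that meets no compact irreducible curve $C$ with $K\cdot C=0$.
\end{enumerate}

Let $\mathcal X\to\mathcal V$ be a simultaneous minimal resolution of a deformation of the equation, and suppose $X_0$ satisfies $(*)$. By Weierstrass preparation the equation keeps the form $y^2=f_s$, so $\iota$ acts on $\mathcal V$. The map $\mathcal X\to\mathcal V$ is locally projective, since $H^2(X_0,\mathcal O)=0$ lets an ample bundle extend, and $K_{\mathcal X}$ is nef over $\mathcal V$. By the relative base point free theorem \cite{Na}, $\mathcal X$ maps onto the relative canonical model of $\mathcal V$, contracting exactly the curves with $K\cdot C=0$. This map is an isomorphism near $R$, and $\iota$ acts on the canonical model. So $\iota$ acts holomorphically on $\mathcal X$ near $R$. Its fixed set there is a smooth surface on which $s$ is a submersion. Hence $X_s$ also satisfies $(*)$.

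So $(*)$ would persist through all stages of an embedded splitting. But $R$ lies in a fiber, and an $\iota$-invariant function vanishes to even order along a fixed curve. That fiber is not reduced, so the fibration never becomes Lefschetz.

\end{document}
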